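\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introstack}{Theorem \ref{thm:stack}}
\newtheorem*{introcoarse}{Theorem \ref{thm:coarse}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[de Rham Theory via the Greenberg Transform]{Hodge-de Rham Degeneration for Tame Stacks and Their Coarse Spaces via the Greenberg Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

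\begin{abstract}
We give a short proof of Satriano's degeneration theorems for tame stacks which lift mod $p^2$ and for schemes with linearly reductive singularities. Differential forms on the Greenberg transform realize the Deligne-Illusie decomposition by two explicit, strictly functorial maps of complexes, and we deduce both theorems from these maps. The singularities need not be isolated.
\end{abstract}

\maketitle

Let $k$ be a perfect field of characteristic $p$. Deligne and Illusie \cite{di} proved that the Hodge-de Rham spectral sequence of a smooth proper $k$-scheme which lifts mod $p^2$ degenerates in total degree less than $p$. Their argument chooses local lifts of Frobenius and glues the resulting maps in the derived category. For an Artin stack $\X$ these choices are an obstacle, since they must be compatible with every map in the nerve of a smooth cover. Satriano \cite{sat} overcame this for tame stacks. Write $\varpi^s_{\X}$ for the lisse-\'etale sheaf $U\mapsto\Gamma(U,\Omega^s_{U/k})$. The tame case of the following statement is \cite[Thm 3.7]{sat}, and the general case is due to Kubrak and Prikhodko \cite{kp}.

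\begin{introstack}
Let $\X$ be a smooth proper Artin stack over $k$ with finite diagonal, for instance a smooth proper tame stack. If $\X$ lifts mod $p^2$, then
\[
E_1^{st}=H^t(\X,\varpi^s_{\X})\Rightarrow H^{s+t}(\X,\varpi^\bullet_{\X})
\]
degenerates for $s+t<p$.
\end{introstack}

Satriano's application is to schemes $M$ with \emph{linearly reductive singularities}, meaning that $M$ has an \'etale cover by quotients $U/G$ with $U$ smooth and $G$ a finite linearly reductive $k$-group scheme. Let $j:M^0\to M$ be the smooth locus. By a \emph{tame model} of $M$ we mean a smooth tame stack $\X$ with a coarse space map $\X\to M$ which is an isomorphism over $M^0$. One always exists \cite[Thm 1.10]{cst}. For isolated singularities, the next statement is \cite[Thm 4.8]{sat}.

\begin{introcoarse}
Let $M$ be a proper $k$-scheme with linearly reductive singularities. If a tame model of $M$ lifts mod $p^2$, then
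\[
E_1^{st}=H^t(M,j_*\Omega^s_{M^0})\Rightarrow H^{s+t}(M,j_*\Omega^\bullet_{M^0})
\]
degenerates for $s+t<p$.
\end{introcoarse}

In \cite{sat}, the first theorem rests on a local structure theorem for tame stacks, on deformation theory of stacks, and on a simplicial version of the gluing in \cite{di}. The second requires in addition a comparison of several spectral sequences, which is where isolatedness enters. In \cite{kp}, the decomposition is made functorial in the $\infty$-categorical sense by means of crystalline cohomology and quasisyntomic descent. Prismatic cohomology gives another functorial construction \cite{bl}.

Our proof avoids gluing by using all lifts of Frobenius at once. If $\til U$ is a smooth $W_2(k)$-scheme with reduction $U$, these lifts are the sections of an affine bundle $P\to U$, the Greenberg transform. Each function $x$ on $\til U$ has two Witt components $(\bar x,\delta x)$ on $P$. Let $\DD^\bullet_U$ consist of the forms on $P$ of degree less than $p$ in the fiber coordinates and their differentials. There are then maps of complexes
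\[
\bigoplus_{s<p}\Omega^s_U[-s]\stackrel{\zeta}{\longrightarrow}\DD^\bullet_U\longleftarrow\Omega^\bullet_U,
\qquad \zeta(d\bar x)=\bar x^{p-1}d\bar x+d(\delta x).
\]
The right one is a quasi-isomorphism by Euler's formula, and the left one induces the Cartier isomorphism. No choices are involved, so we can evaluate this diagram on the nerve of a cover of $\X$, or push it forward term by term along $j$. What is left is a finiteness statement in the first case and two local lemmas in the second.

The ingredients have the following sources. The scheme $P$ is due to Greenberg \cite{greenberg}, and is the reduction of Buium's first $p$-jet space \cite{buium}. The formula for $\zeta$ is Serre's map on Witt vectors \cite{serre}, and its pullback along a section of $P$ is the formula of \cite{di}. The closest earlier construction is that of Ogus and Vologodsky \cite{ov}, who compare de Rham and Higgs complexes using functions on the torsor of Frobenius lifts, filtered by degree. Our $\DD^\bullet_U$ is a form of their idea for trivial coefficients. Presenting it by forms on $P$ means that no connection or $p$-curvature has to be computed, and that functoriality is evident. For finiteness we use the Koszul complex of \cite[Thm 3.5]{sat} (see also \cite{totaro}), together with a cosimplicial homotopy of the kind used by Bhatt and de Jong \cite[Lemma 2.15]{bdj}. The toric computation in Lemma \ref{l:inj} is due to Danilov \cite{danilov} and Blickle \cite{blickle}. Statements close to Lemma \ref{l:section} appear in \cite[Prop 2.4]{sat} and \cite[Thm 2.12]{kawakami}. Related degeneration results for log schemes with toroidal singularities are in \cite{ogus}.

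Section \ref{sec:di} constructs the diagram above. Section \ref{sec:stacks} proves Theorem \ref{thm:stack}, and Section \ref{sec:coarse} proves Theorem \ref{thm:coarse}. No result of \cite{di}, \cite{sat}, \cite{kp}, or \cite{ov} is used in the proofs.

\medskip
\noindent\textbf{Notation.} Differentials are taken over $k$ unless another base is indicated, and $F$ is the absolute Frobenius. A lift mod $p^2$ is a flat lift to $W_2(k)$. An additive map $\phi$ is \emph{$p$-linear} if $\phi(av)=a^p\phi(v)$. As $k$ is perfect, a $p$-linear bijection of $k$-vector spaces preserves dimension. A stack with finite diagonal is \emph{tame} if pushforward to its coarse space is exact on quasi-coherent sheaves \cite{aov}.

A first quadrant spectral sequence $E_1^{st}\Rightarrow H^{s+t}$ \emph{degenerates for $s+t<p$} if every differential whose source or target has total degree less than $p$ vanishes. When the $E_1^{st}$ are finite-dimensional, a non-zero differential lowers the dimension at both its ends, so degeneration is equivalent to
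\begin{equation}\label{eq:count}
\dim H^n=\sum_{s+t=n}\dim E_1^{st}\quad\text{for all } n<p.
\end{equation}

\section{Deligne-Illusie via the Greenberg Transform}\label{sec:di}

Throughout this section, $\til U$ is a smooth $W_2(k)$-scheme with reduction $U$. We use Cartier's theorem \cite[Thm 7.2]{katz} in the following form: there are $p$-linear isomorphisms $C^{-1}:\Omega^s_U\to\HH^s(\Omega^\bullet_U)$, compatible with products, with $C^{-1}(a)=a^p$ and $C^{-1}(da)=[a^{p-1}da]$.

Recall that for a $k$-algebra $R$, the $W_2(k)$-algebra $W_2(R)$ consists of pairs of elements of $R$, with
\begin{align*}
(a,b)+(a',b')&=\Bigl(a+a',\ b+b'-\frac{(a+a')^p-a^p-a'^p}{p}\Bigr),\\
(a,b)\cdot(a',b')&=(aa',\ a^pb'+a'^pb).
\end{align*}
The \emph{Greenberg transform} of $\til U$ is the functor $P=P_{\til U}$ on $k$-algebras given by
\[
P(R)=\til U(W_2(R)).
\]
The projection $W_2(R)\to R$ induces $\pi:P\to U$. Its kernel $\{(0,b)\}$ has square zero, and $R$ acts on it through $p$-th powers. Since $\til U$ is smooth, every $u\in U(R)$ therefore lifts to $P(R)$, and its lifts form a torsor under $\Hom_R(u^*F^*\Omega^1_U,R)$. Thus $P$ is a torsor over $U$ under the vector bundle $F^*T_U$. In particular it is a smooth $k$-scheme, and $\pi$ has a section over every affine open.

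The universal point of $P$ is a homomorphism of $W_2(k)$-algebras
\[
\OO_{\til U}\longrightarrow W_2(\pi_*\OO_P),\qquad x\longmapsto(\bar x,\delta x),
\]
where $\bar x\in\OO_U$ is the reduction of $x$. Translation by $\theta\in F^*T_U$ adds $\theta(F^*d\bar x)$ to $\delta x$. Hence $\delta x$ is an \emph{affine function}, that is, it has degree at most one along the fibers of $\pi$.

Any morphism $\til V\to\til U$ of smooth $W_2(k)$-schemes induces a morphism $P_{\til V}\to P_{\til U}$ over $g:V\to U$. It is compatible with $\delta$, and it is equivariant for $F^*T_V\to g^*F^*T_U$, so it pulls affine functions back to affine functions.

Locally on $U$, a section of $\pi$ and a basis of $F^*T_U$ give affine coordinates $y_1,\dots,y_d$ on the fibers. Then $\pi_*\Omega^\bullet_P$ is a free $\Omega^\bullet_U$-module on the monomials
\[
y_1^{a_1}\cdots y_d^{a_d}\,dy_{i_1}\wedge\dots\wedge dy_{i_r}\qquad(i_1<\dots<i_r).
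\]
We say that this monomial has \emph{weight} $a_1+\dots+a_d+r$.

\begin{definition}
Let $\DD^\bullet_U\subset\pi_*\Omega^\bullet_P$ be the $\Omega^\bullet_U$-submodule spanned by the monomials of weight less than $p$.
\end{definition}

This is a subcomplex containing $\Omega^\bullet_U$, since $d$ preserves weight. An affine function $c_0+\sum c_iy_i$ and its differential involve only monomials of weight at most one, and weights add in products. It follows that $\DD^\bullet_U$ does not depend on the coordinates, and that it is functorial in $\til U$.

\begin{lemma}\label{l:euler}
If $\pi$ has a section, then $\Omega^\bullet_U\to\DD^\bullet_U$ is a homotopy equivalence of complexes of sheaves of $k$-vector spaces.
\end{lemma}
\begin{proof}
The section makes $P$ a vector bundle. Let $\iota$ be contraction with its Euler vector field, which is $\sum y_i\,\partial/\partial y_i$ in any linear coordinates. Then $\iota$ preserves weight. The derivation $d\iota+\iota d$ kills $\Omega^\bullet_U$ and fixes each $y_i$ and $dy_i$, so it is multiplication by $m$ in weight $m$. Therefore $\DD^\bullet_U$ is the direct sum of the eigencomplexes for $m=0,\dots,p-1$. The one for $m=0$ is $\Omega^\bullet_U$, and each of the others is contracted by $\iota/m$.
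\end{proof}

\begin{theorem}\label{thm:di}
There are maps of complexes
\begin{equation}\label{eq:zigzag}
\bigoplus_{s<p}\Omega^s_U[-s]\stackrel{\zeta}{\longrightarrow}\DD^\bullet_U\longleftarrow\Omega^\bullet_U
\end{equation}
which commute with pullback along all morphisms of smooth $W_2(k)$-schemes. The right map is the inclusion and is a quasi-isomorphism. The map $\zeta$ is $p$-linear and is bijective on $\HH^s$ for $s<p$.
\end{theorem}
\begin{proof}
Since $\pi$ has sections locally, the inclusion is a quasi-isomorphism by Lemma \ref{l:euler}.

Define $D:W_2(R)\to\Omega^1_R$ by $D(a,b)=a^{p-1}da+db$. The formulas for sum and product show that $D$ is additive and that $D(ww')=a^pDw'+a'^pDw$ for $w=(a,b)$ and $w'=(a',b')$. Moreover, $D$ kills $W_2(k)$ and takes values in closed forms. Hence $x\mapsto D(\bar x,\delta x)$ is a $W_2(k)$-derivation from $\OO_{\til U}$ to the $\OO_U$-module $F_*\pi_*\Omega^1_P$. It factors through $\Omega^1_{\til U/W_2(k)}\otimes k=\Omega^1_U$. Taking exterior powers gives $p$-linear maps $\zeta:\Omega^s_U\to\pi_*\Omega^s_P$ with
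\[
\zeta(a\,d\bar x_1\wedge\dots\wedge d\bar x_s)=a^p\bigwedge_{i=1}^s\bigl(\bar x_i^{p-1}d\bar x_i+d(\delta x_i)\bigr).
\]
This form is closed. It has weight at most $s$, because the $\delta x_i$ are affine. So we obtain the map in \eqref{eq:zigzag}, and the formula shows that it is functorial.

Let $\sigma$ be a local section of $\pi$. Then $\sigma^*:\DD^\bullet_U\to\Omega^\bullet_U$ is left inverse to the inclusion, hence a quasi-isomorphism. Since $\sigma^*d(\delta x_i)$ is exact, $\sigma^*\zeta$ induces $C^{-1}$ on $\HH^s$ for $s<p$, and this is bijective.
\end{proof}

\section{Degeneration for Stacks}\label{sec:stacks}

Let $\X$ be a smooth proper Artin stack over $k$ with finite diagonal. Let $U_0\to\X$ be a smooth cover by an affine scheme, with nerve $U_\bullet$. Every $U_n=U_0\times_\X\dots\times_\X U_0$ is smooth and affine, so $\Omega^s_{U_n}$ has no higher cohomology. By the \v{C}ech spectral sequence of the cover,
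\begin{equation}\label{eq:cech}
\begin{aligned}
H^t(\X,\varpi^s_\X)&=H^t\bigl(\Gamma(U_\bullet,\Omega^s)\bigr),\\
H^n(\X,\varpi^\bullet_\X)&=H^n\bigl(\operatorname{Tot}\Gamma(U_\bullet,\Omega^\bullet)\bigr).
\end{aligned}
\end{equation}
To apply \eqref{eq:count} we need the first of these groups to be finite-dimensional. This requires an argument, as $\varpi^s_\X$ is not coherent for $s>0$.

\begin{proposition}\label{prop:finite}
The $k$-vector spaces $H^t(\X,\varpi^s_\X)$ are finite-dimensional.
\end{proposition}
\begin{proof}
For an affine scheme $V$ smooth over $\X$, put $Q_V=\Omega^1_{V/\X}$. The canonical map $\rho:\Omega^1_V\to Q_V$ of vector bundles has Koszul complexes
\[
K_V(s)=\bigl[\Omega^s_V\to\Omega^{s-1}_V\otimes Q_V\to\dots\to\Sym^sQ_V\bigr]
\]
in degrees $0,\dots,s$, functorial in $V$. We compute the cohomology of the double complex $\Gamma(U_\bullet,K(s))$ in two ways.

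First, $Q_{U_n}=\bigoplus_{i=0}^n\mathrm{pr}_i^*Q_{U_0}$, and the map $\theta_*$ attached to $\theta:[m]\to[n]$ carries summand $i$ into summand $\theta(i)$. For a monotone map $\alpha:[n]\to[1]$, let $e_\alpha$ be the projection of $Q_{U_n}$ onto the summands with $\alpha(i)=1$. It is $\OO_{U_n}$-linear and satisfies $e_\alpha\theta_*=\theta_*e_{\alpha\theta}$. For the two constant maps $\alpha$ it is zero and the identity. Thus for $r>0$, the maps $1\otimes\Sym^r(e_\alpha)$ form a cosimplicial homotopy between zero and the identity of $\Gamma(U_\bullet,\Omega^{s-r}\otimes\Sym^rQ)$, and the associated complex is acyclic \cite[Tag 019U]{stacks}. Only $r=0$ remains, so by \eqref{eq:cech} the double complex computes $H^*(\X,\varpi^s_\X)$.

Second, let $g:V\to V'$ be a face map of $U_\bullet$, and put $N=\Omega^1_{V/V'}$. As $g$ is smooth, $\Omega^1_V$ and $Q_V$ are extensions of $N$ by $g^*\Omega^1_{V'}$ and $g^*Q_{V'}$, respectively, and $\rho$ induces the identity on $N$. Split the first extension, and compose the splitting with $\rho$ to split the second. Then $\rho=g^*\rho\oplus\mathrm{id}_N$, so
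\[
K_V(s)=\bigoplus_{r=0}^s g^*K_{V'}(s-r)\otimes\Bigl[{\textstyle\bigwedge^r}N\to{\textstyle\bigwedge^{r-1}}N\otimes N\to\dots\to\Sym^rN\Bigr].
\]
For $r>0$ the bracket is a graded piece of the Koszul resolution of $\OO_V$ over $\Sym N$, and is split exact. Hence $g^*K_{V'}(s)\to K_V(s)$ is a quasi-isomorphism. Since $g$ is flat, the sheaves $\HH^b(K_{U_n}(s))$ descend to a coherent sheaf $\GG^b$ on $\X$.

The double complex therefore gives a spectral sequence
\[
E_2^{ab}=H^a(\X,\GG^b)\Rightarrow H^{a+b}(\X,\varpi^s_\X).
\]
Coherent sheaves on a proper Artin stack over $k$ have finite-dimensional cohomology groups \cite[Thm 1.2]{olsson}, and the result follows.
\end{proof}

\begin{theorem}\label{thm:stack}
Let $\X$ be a smooth proper Artin stack over $k$ with finite diagonal, for instance a smooth proper tame stack. If $\X$ lifts mod $p^2$, then
\[
E_1^{st}=H^t(\X,\varpi^s_{\X})\Rightarrow H^{s+t}(\X,\varpi^\bullet_{\X})
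\]
degenerates for $s+t<p$.
\end{theorem}
\begin{proof}
Choose a smooth cover of the lift $\til\X$ by an affine scheme. Let $\til U_\bullet$ be its nerve, with reduction $U_\bullet$. Each $\til U_n$ is a flat lift of a smooth affine scheme, hence a smooth affine $W_2(k)$-scheme. Taking global sections of \eqref{eq:zigzag} on $\til U_\bullet$ gives maps of cosimplicial complexes
\[
\bigoplus_{s<p}\Gamma(U_\bullet,\Omega^s)[-s]\stackrel{\zeta}{\longrightarrow}\Gamma(U_\bullet,\DD^\bullet)\longleftarrow\Gamma(U_\bullet,\Omega^\bullet).
\]
On the affine scheme $U_n$, global sections commute with cohomology for the complexes of coherent modules $F_*\DD^\bullet$ and $F_*\Omega^\bullet$. So at each level, the right map is a quasi-isomorphism and $\zeta$ is bijective on cohomology in degrees less than $p$. The source of $\zeta$ vanishes in degree $p$, so at each level the cone of $\zeta$ is exact in degrees less than $p$. The same then holds for the cone on total complexes. By \eqref{eq:cech}, we get $p$-linear bijections
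\[
\bigoplus_{s+t=n}H^t(\X,\varpi^s_\X)\longrightarrow H^n(\X,\varpi^\bullet_\X)\qquad(n<p).
\]
Proposition \ref{prop:finite} and \eqref{eq:count} finish the proof.
\end{proof}

\section{Degeneration for Schemes with Linearly Reductive Singularities}\label{sec:coarse}

For a normal $k$-scheme $M$ of finite type with smooth locus $j:M^0\to M$, write $\Omega^{[s]}_M=j_*\Omega^s_{M^0}$. This is the reflexive hull of $\Omega^s_M$. It is coherent, and its sections are the rational forms which are regular in codimension one. We will apply $j_*$ to \eqref{eq:zigzag}. As $j_*$ is not exact, we need one lemma for each of the two arrows.

\subsection{Two Local Lemmas}

Let $\X$ be a tame model of $M$ and let $\til\X$ be a lift mod $p^2$. The open substack $\til M^0\subset\til\X$ supported on $M^0$ is a flat lift of a smooth scheme, hence a smooth $W_2(k)$-scheme. Let $P\to M^0$ be its Greenberg transform.

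\begin{lemma}\label{l:section}
For every affine open $V\subset M$, the torsor $P$ has a section over $V\cap M^0$.
\end{lemma}
\begin{proof}
We may assume $M=V$. Choose a smooth cover $\til U\to\til\X$ by an affine scheme, and let $\til U^0$ be the preimage of $\til M^0$. As $U$ is affine, $P_{\til U}$ has a section. Restricting it to $U^0$ and composing with $P_{\til U^0}\to P$ gives a morphism $\sigma:U^0\to P$ over $M^0$.

Let $\GG$ be the quasi-coherent pushforward of $F^*T_{M^0}$ along $M^0\to\X$. The difference of the two pullbacks of $\sigma$ to $U^0\times_{M^0}U^0$ is a \v{C}ech $1$-cocycle for the cover $U\to\X$ with values in $\GG$. The \v{C}ech complex is obtained by applying $\Gamma(\X,-)$ to a resolution of $\GG$ by quasi-coherent sheaves. This functor is exact on such sheaves, since $\X$ is tame and $M$ is affine. So the cocycle is a coboundary. After translation by an element of $\Gamma(U,\GG)$, the morphism $\sigma$ therefore descends to $M^0$.
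\end{proof}

\begin{lemma}\label{l:inj}
If $M$ has linearly reductive singularities, then the restriction map $\HH^s(j_*\Omega^\bullet_{M^0})\to j_*\HH^s(\Omega^\bullet_{M^0})$ is injective for all $s$.
\end{lemma}
\begin{proof}
Call a normal scheme $N$ \emph{good} if the coherent sheaves $\HH^s(F_*\Omega^{[\bullet]}_N)$ are torsion-free. The kernel in question is supported on the singular locus, so it suffices to show that $M$ is good. These sheaves commute with \'etale base change and with passage to $\bar k$. We may therefore assume that $k=\bar k$ and $M=U/G$, with $U=\Spec A$ smooth and $G$ finite and linearly reductive. By Nagata's theorem (see \cite[\S2]{aov}), the identity component $\Delta$ of $G$ is diagonalizable, and $H=G/\Delta$ is a finite group of order prime to $p$. As $M=(U/\Delta)/H$, the following three steps prove the lemma.

\smallskip
\emph{Step 1: a normal affine toric variety $N$ is good.} Let $\Lambda$ be the character lattice. Using $d\log$, write forms on the torus as sums of terms $\chi^m\omega$ with $m\in\Lambda$ and $\omega\in\bigwedge^s(\Lambda\otimes k)$. Let $v$ be the primitive generator of a ray of the cone of $N$. On the corresponding chart $\mathbb{A}^1\times\mathbb{G}_m^{d-1}$, the form $\chi^m\omega\neq0$ is regular exactly when $\langle m,v\rangle>0$, or $\langle m,v\rangle=0$ and $\omega\in\bigwedge^s(v^\perp\otimes k)$. Thus
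\[
\Gamma(N,\Omega^{[s]}_N)=\bigoplus_{\chi^m\in\Gamma(N,\OO_N)}\chi^m{\textstyle\bigwedge^s}E_m,
\qquad E_m=\bigcap_{v:\,\langle m,v\rangle=0}(v^\perp\otimes k)\subset\Lambda\otimes k.
\]
On the summand indexed by $m$, the differential is the wedge product with $m\otimes1\in E_m$. This summand is acyclic if $m\notin p\Lambda$, and has zero differential if $m\in p\Lambda$. So the cohomology is the submodule of $F_*\Omega^{[s]}_N$ indexed by $p\Lambda$, which is torsion-free.

\smallskip
\emph{Step 2: $U/\Delta$ is good.} The action of $\Delta$ is a grading of $A$ by a finite abelian group killed by a power $q$ of $p$. The subring $A^q$ of $q$-th powers lies in degree zero. Given a closed point of $U$, choose homogeneous $x_1,\dots,x_d\in A$ whose differentials form a basis at that point. After inverting a $q$-th power, we may assume that $k[x]=k[x_1,\dots,x_d]\to A$ is \'etale. Then $A^q$ is \'etale over $k[x^q]$, and $A=A^q\otimes_{k[x^q]}k[x]$. In degree zero this reads
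\[
A^\Delta=A^q\otimes_{k[x^q]}k[x]^\Delta.
\]
Hence $U/\Delta$ is locally \'etale over the normal toric variety $\Spec k[x]^\Delta$, and Step 1 applies.

\smallskip
\emph{Step 3: if $N$ is good and affine, and $H$ has order prime to $p$, then $N/H$ is good.} The quotient map $h:N\to N/H$ is generically Galois on each component, so rational forms on $N/H$ are the same as $H$-invariant rational forms on $N$. Moreover, $h$ is tamely ramified in codimension one. \'Etale locally at such a point, it is given in coordinates by $(u,x_2,\dots,x_d)\mapsto(t=u^e,x_2,\dots,x_d)$ with $p\nmid e$. The pullback of $\sum a_I\,dx_I+\sum b_J\,dt\wedge dx_J$ is then
\[
\sum a_I\,dx_I+\sum e\,u^{e-1}b_J\,du\wedge dx_J.
\]
The $u$-adic orders of the $a_I$ and $b_J$ are multiples of $e$, so this form is regular if and only if the original one is. Hence $F_*\Omega^{[\bullet]}_{N/H}=(h_*F_*\Omega^{[\bullet]}_N)^H$. By averaging, this is a direct summand of $h_*F_*\Omega^{[\bullet]}_N$, whose cohomology sheaves $h_*\HH^s(F_*\Omega^{[\bullet]}_N)$ are torsion-free.
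\end{proof}

\subsection{Degeneration of the Spectral Sequence}

\begin{theorem}\label{thm:coarse}
Let $M$ be a proper $k$-scheme with linearly reductive singularities. If a tame model of $M$ lifts mod $p^2$, then
\[
E_1^{st}=H^t(M,j_*\Omega^s_{M^0})\Rightarrow H^{s+t}(M,j_*\Omega^\bullet_{M^0})
\]
degenerates for $s+t<p$.
\end{theorem}
\begin{proof}
Apply $j_*$ term by term to \eqref{eq:zigzag} for $\til M^0$, obtaining
\[
\bigoplus_{s<p}j_*\Omega^s_{M^0}[-s]\stackrel{j_*\zeta}{\longrightarrow}j_*\DD^\bullet_{M^0}\longleftarrow j_*\Omega^\bullet_{M^0}.
\]
By Lemmas \ref{l:section} and \ref{l:euler}, the right map is a homotopy equivalence over each affine open of $M$, hence a quasi-isomorphism. For $s<p$, consider
\[
j_*\Omega^s_{M^0}\longrightarrow\HH^s(j_*\DD^\bullet_{M^0})\longrightarrow j_*\HH^s(\DD^\bullet_{M^0}).
\]
The composite is bijective by Theorem \ref{thm:di}. The second map is identified with that of Lemma \ref{l:inj}, so it is injective. Therefore the first map is bijective. As the source of $j_*\zeta$ vanishes in degree $p$, the cone of $j_*\zeta$ is exact in degrees less than $p$. Taking hypercohomology gives $p$-linear bijections
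\[
\bigoplus_{s+t=n}H^t(M,j_*\Omega^s_{M^0})\longrightarrow H^n(M,j_*\Omega^\bullet_{M^0})\qquad(n<p).
\]
Since $M$ is proper and the $j_*\Omega^s_{M^0}$ are coherent, \eqref{eq:count} applies.
\end{proof}

We finish with a version whose hypotheses mention no stack. It contains the degeneration statement of \cite[Thm 4.9]{sat}, which treats liftable $M$ of dimension at least $4$ with isolated singularities.

\begin{corollary}
Let $M$ be a proper $k$-scheme with linearly reductive singularities, whose singular locus has codimension at least $4$. If $M^0$ lifts mod $p^2$, then the spectral sequence of Theorem \ref{thm:coarse} degenerates for $s+t<p$.
\end{corollary}
\begin{proof}
Let $\X$ be a tame model of $M$, which exists by \cite[Thm 1.10]{cst}. A lift of $\X$ was used above only to lift $M^0$ and to produce the morphism $\sigma:U^0\to P$ in Lemma \ref{l:section}. So let $U$ be an affine scheme smooth over $\X$, and let $g:U^0\to M^0$ be its restriction to $M^0$. It suffices to show that $H^1(U^0,g^*F^*T_{M^0})=0$, for then the torsor $g^*P$ is trivial and $\sigma$ exists. On $U^0$ there is an exact sequence
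\[
0\longrightarrow F^*T_{U/\X}\longrightarrow F^*T_U\longrightarrow g^*F^*T_{M^0}\longrightarrow0,
\]
whose first two terms are restrictions of vector bundles on $U$. The scheme $U$ is smooth and affine, and $Z=U\setminus U^0$ has codimension at least $4$. Hence any vector bundle $\mathcal{E}$ on $U$ satisfies $H^i(U^0,\mathcal{E})=H^{i+1}_Z(U,\mathcal{E})=0$ for $i=1,2$. The long exact sequence gives the required vanishing.
\end{proof}

\end{document}
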